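\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Scarf's utility vectors and kernels in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scarf's lemma implies that every clique-acyclic super-orientation of a perfect graph has a kernel, but finding one is PPAD-hard. This paper determines the complexity of kernels in clique-acyclic \emph{claw-free} digraphs. First, it gives a polynomial-time algorithm for all clique-acyclic super-orientations of claw-free perfect graphs, which settles an open problem of Pass-Lanneau, Igarashi, and Meunier. Second, it shows that for orientations perfection is not needed: in any claw-free oriented graph without directed triangles, one can find a kernel or decide that none exists in polynomial time. This extends Irving's theorem on stable roommates from line graphs to claw-free graphs.
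\end{abstract}

\section{Introduction}

A matching in a graph is a stable set in its line graph, and line graphs are claw-free. A classical line of research carries results on matchings over to stable sets in claw-free graphs. Its best-known outcome is the polynomial-time solvability of the maximum stable set problem on these graphs~\cite{FOS,Minty,Sbihi}. In the same dictionary, a \emph{stable} matching is a \emph{kernel} of the line graph, once edges are directed according to the preferences of the agents~\cite{Maffray}. It is therefore natural to ask whether the algorithms of Gale and Shapley~\cite{GS} for marriages and of Irving~\cite{Irving} for roommates also have claw-free counterparts.

On the side of existence, the marriage theorem extends much further. Boros and Gurvich~\cite{BG} proved that a perfect graph has a kernel whenever its edges are directed, possibly in both ways, so that every clique has a sink. Aharoni and Holzman~\cite{AH} derived this theorem from Scarf's lemma~\cite{Scarf}. These proofs do not give efficient algorithms, and Cs\'aji~\cite{Csaji} recently showed that the search problem is PPAD-hard. One must therefore look at subclasses. Pass-Lanneau, Igarashi,and Meunier~\cite{PIM} gave a polynomial-time algorithm for claw-free perfect graphs in which every edge is directed one way only. They left the general claw-free case of the Boros--Gurvich theorem as an open problem.

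We solve this problem, and then treat claw-free graphs that are not perfect. Our starting point is the analysis of Scarf's algorithm on marriage instances by Faenza, He, and Sethuraman~\cite{FHS}. Its key idea is to measure progress on the \emph{utility vector}, which holds one threshold per agent, rather than on the current matching. They choose pivots so that the utilities of women never decrease, and they justify this choice by counting edges against agents. We show that monotone utilities and a counting argument remain available when the edges of the market are replaced by the more complicated pieces from which claw-free graphs are built.

Section~\ref{sec:kernels} defines the problem, Section~\ref{sec:contrib} states our results, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:overview} outlines the proofs. After the preliminaries of Sections~\ref{sec:review} and~\ref{sec:notation}, they are given in full in Sections~\ref{sec:perfect} and~\ref{sec:general}. Section~\ref{sec:limits} explains why the results cannot be extended in several natural directions.

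\subsection{Kernels and Stable Matchings}\label{sec:kernels}

Let $G$ be a finite simple graph on a set $V$ of $n$ vertices, and let $\alpha(G)$ be the largest size of a stable set. $G$ is \emph{claw-free} if no vertex has three pairwise non-adjacent neighbors. A \emph{super-orientation} $D$ of $G$ replaces every edge by one arc or by two opposite arcs. If opposite arcs do not occur, $D$ is an \emph{orientation}. We write $v\to w$ for an arc and say that $w$ \emph{absorbs} $v$. A \emph{kernel} is a stable set $K$ such that every vertex outside $K$ is absorbed by a vertex of $K$. By a kernel of $Z\subseteq V$ we mean a kernel of the induced subdigraph $D[Z]$.

$D$ is \emph{clique-acyclic} if every nonempty clique has a vertex that absorbs all its other vertices. For orientations, this means that there is no directed triangle.

\begin{theorem}[\cite{BG}]\label{thm:BG}
Every clique-acyclic super-orientation of a perfect graph has a kernel.
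\end{theorem}

Consider a matching market whose acceptable pairs are the edges of a graph. For edges $e,f$ with a common endpoint, let $e\to f$ if this endpoint weakly prefers $f$ to $e$. The kernels of the resulting digraph are the (weakly) stable matchings, and opposite arcs correspond to ties. In a marriage instance, ties are harmless because they can be broken. This fails in claw-free perfect graphs.

\begin{example}\label{ex:diamond}
Let $V=\{a,b,c,d\}$, with arcs $a\to c\to b\to d\to a$ and both arcs between $a$ and $b$. This is a clique-acyclic super-orientation of a claw-free perfect graph. Deleting either arc between $a$ and $b$ leaves a directed triangle with no absorbing vertex.
\end{example}

\subsection{Our Contributions}\label{sec:contrib}

\paragraph{Polynomiality in Claw-Free Perfect Graphs.} Our first result answers the question of~\cite{PIM}.

\begin{theorem}\label{main:perfect}
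A kernel of a clique-acyclic super-orientation of a claw-free perfect graph can be computed in polynomial time.
\end{theorem}

\paragraph{Deciding Existence in All Claw-Free Graphs.} Without perfection a kernel need not exist, as a directed cycle of length five shows. Our second result is that, for orientations, existence can still be decided efficiently, even with forced and forbidden vertices.

\begin{theorem}\label{main:general}
Let $D$ be an orientation of a claw-free graph with no directed triangle, and let $F^+,F^-\subseteq V$. In polynomial time, one can find a kernel $K$ with $F^+\subseteq K$ and $K\cap F^-=\emptyset$, or decide that there is none.
\end{theorem}

By branching on one vertex at a time, all kernels of such a digraph can be listed with polynomial delay. The table below summarizes the resulting picture for clique-acyclic digraphs. The hardness in its last entry comes from known results on ties, as recalled in Section~\ref{sec:limits}.

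\begin{center}
\begin{tabular}{l|cc}
 & orientations & super-orientations\\ \hline
claw-free perfect (search) & polynomial~\cite{PIM} & \textbf{polynomial} (Theorem~\ref{main:perfect})\\
claw-free (existence) & \textbf{polynomial} (Theorem~\ref{main:general}) & NP-complete
\end{tabular}
\end{center}

\subsection{Related Literature}\label{sec:related}

The closest work is~\cite{PIM}. Besides orientations of claw-free perfect graphs, it handles super-orientations of chordal graphs and of directed edge path graphs. It also gives a reduction along clique cutsets, which we use. Its algorithm for claw-free graphs shrinks each piece of the graph to at most three vertices and then calls the Gale--Shapley algorithm. That step relies on the absence of opposite arcs. We instead keep the pieces intact and let them take part in the pivoting. For imperfect graphs, existence of a kernel was known to be decidable in polynomial time for orientations of circular-arc graphs~\cite{PIM} and of fuzzy circular interval graphs, a subclass of claw-free graphs~\cite{Jartoux}. We know of no earlier result that covers all claw-free graphs.

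The analysis of~\cite{FHS} was extended to arborescence hypergraphs in~\cite{CFHS}. Further tractable classes of hypergraphs appear in~\cite{BCS,CK}. In contrast, the hardness result of~\cite{Csaji} holds already for orientations of perfect graphs with no clique of size four.

Several ideas from matching theory have counterparts in our proofs. In Section~\ref{sec:perfect}, a piece may return to an offer that it turned down earlier, as in the cumulative offer process studied by Hatfield and Kojima~\cite{HK}. The tight boxes of Section~\ref{sec:general} play the role of Irving's stable tables~\cite{GI,Irving}, and we compute them by constraint propagation, in the spirit of~\cite{GIMPS}. Medians of stable matchings were studied by Feder~\cite{Feder} and by Teo and Sethuraman~\cite{TS}. Forbidden pairs in the roommates problem were treated by Fleiner, Irving, and Manlove~\cite{FIM}.

\section{Technical Overview}\label{sec:overview}

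Known decomposition theorems cut a claw-free graph into \emph{strips}, glued together along cliques that we call \emph{hubs}. In a line graph, the hubs are the agents and the strips are the single edges. Every hub can be ordered linearly, so it makes sense to give it a threshold, its \emph{utility}. Vertices below a threshold are switched off, and each strip selects a kernel of what is left of it. The goal is to find utilities for which these local kernels fit together. We do not run Scarf's algorithm itself, since a strip may contain exponentially many maximal cliques. We keep only the part of its utility vector that is indexed by hubs.

\subsection{Polynomiality in Claw-Free Perfect Graphs}

After a reduction from~\cite{PIM}, the hubs split into men and women. A strip is either a single vertex between a man and a woman, or a union of two cliques between two agents of the same side. We let the utilities of men fall and those of women rise, which gives a monotone potential as in~\cite{FHS}.

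A large strip could spoil monotonicity in two ways. It could reclaim a man who is already engaged elsewhere, or abandon a woman who has already raised her utility. The first never happens. The second is avoided by a pivoting rule that always holds a \emph{smallest} local kernel.

\subsection{Deciding Existence in All Claw-Free Graphs}

Here the hubs have no bipartition, and a strip may have no local kernel at all. We therefore maintain an interval of possible utilities for each hub, that is, a box. A box is \emph{tight} if no strip, taken alone, can rule out an endpoint of an interval.

The main step is to show that the projection of a solution onto a tight box is again a solution. To this end we assign to each strip an integer, its \emph{defect}. Claw-freeness makes every defect nonnegative, while a count over the hubs shows that the defects sum to at most zero. So all defects vanish, and a strip of defect zero admits the required projection. Consequently, we can fix the utilities one at a time and never backtrack.

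\section{Review of Decompositions of Claw-Free Graphs}\label{sec:review}

This section states the published results on which the two algorithms depend.

\subsection{Claw-Free Perfect Graphs}

An edge is \emph{flat} if it lies in no triangle. To \emph{augment} a flat edge $xy$, replace $x$ and $y$ by disjoint nonempty cliques $X$ and $Y$. Join $X$ completely to the neighbors of $x$ other than $y$, join $Y$ completely to the neighbors of $y$ other than $x$, and put any nonempty set of edges between $X$ and $Y$. An \emph{augmentation} of a graph is obtained by augmenting each edge of a matching of flat edges.

\begin{theorem}[\cite{CS,MR}; see \cite{PIM}, Section 3]\label{thm:MR}
Let $G'$ be a claw-free perfect graph with no clique cutset, and let $G$ be an induced subgraph of $G'$. Then $\alpha(G)\le 9$, or $G$ is an augmentation of the line graph of a bipartite multigraph. In the latter case, such a representation can be found in polynomial time.
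\end{theorem}

\begin{theorem}[\cite{PIM}, Proposition 1]\label{thm:cutset}
Let $\mathcal D$ and $\mathcal D_0$ be classes of clique-acyclic super-orientations of perfect graphs, both closed under induced subdigraphs. Suppose that every member of $\mathcal D$ with no clique cutset belongs to $\mathcal D_0$. If kernels can be computed in polynomial time on $\mathcal D_0$, then the same holds on $\mathcal D$.
\end{theorem}

\subsection{General Claw-Free Graphs}

\begin{definition}[Strip structure]
A \emph{strip structure} of $G$ consists of a partition of $V$ into \emph{strips} and an indexed family of nonempty cliques, called \emph{hubs}. Every strip meets at most two hubs, and every edge between different strips is contained in a hub.
\end{definition}

A \emph{net} is a triangle with one pendant vertex at each corner. A connected graph is \emph{distance simplicial} if it has a clique such that, for every $j$, the vertices at distance $j$ from it form a clique. The decomposition theorem of Faenza, Oriolo, and Stauffer gives the following. In their terminology, a hub is the union of the extremities in one class of the partition that defines the composition.

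\begin{theorem}[\cite{FOS}]\label{thm:FOS}
Let $G$ be a connected claw-free graph with $\alpha(G)\ge 4$ that contains an induced net. In polynomial time, one can find a strip structure of $G$ and, for each strip $\sigma$, a spanning subgraph $H_\sigma$ of $G[\sigma]$, with the following properties.
\begin{enumerate}
\item Every edge of $G$ belongs to some $H_\sigma$ or is contained in a hub.
\item Every $H_\sigma$ is distance simplicial or has $\alpha(H_\sigma)\le 3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{PS}]\label{thm:PS}
Let $G$ be a connected claw-free graph with no induced net. For every vertex $v$ and every $j$, the vertices at distance $j$ from $v$ contain no stable set of size three.
\end{theorem}

\section{Additional Facts and Notations}\label{sec:notation}

Let $D$ be a clique-acyclic super-orientation of a graph with a given strip structure. By repeatedly removing an absorbing vertex from a hub $h$, we obtain a linear order $<_h$ on $h$ such that
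\begin{equation}\label{eq:order}
v<_h w \quad\Longrightarrow\quad v\to w .
\end{equation}
We fix such an order for every hub, and omit the subscript when the hub is clear. We also use a symbol $\bot$ below all vertices of $h$ and a symbol $\top$ above them.

\begin{definition}[Utility vector]
A \emph{utility vector} $u$ assigns to each hub $h$ a value $u_h\in h\cup\{\bot,\top\}$. A vertex $v$ is \emph{active} if $v\ge_h u_h$ for every hub $h$ that contains $v$. The set of active vertices of a strip $\sigma$ is denoted by $\sigma[u]$.
\end{definition}

Both algorithms produce their output through the next lemma.

\begin{lemma}\label{lem:glue}
For each strip $\sigma$, let $K_\sigma$ be a kernel of $\sigma[u]$, and let $K=\bigcup_\sigma K_\sigma$. Suppose that $|K\cap h|\le 1$ for every hub $h$, with equality whenever $h$ has a vertex below $u_h$. Then $K$ is a kernel of $D$.
\end{lemma}

\begin{proof}
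Every edge lies in a strip or in a hub, so $K$ is stable. An active vertex outside $K$ is absorbed inside its strip. An inactive vertex $v$ satisfies $v<_h u_h$ for some hub $h$. This hub contains a vertex $w\in K$. Since $w$ is active, $v<_h w$, and $v\to w$ by~\eqref{eq:order}.
\end{proof}

\section{Polynomiality in Claw-Free Perfect Graphs}\label{sec:perfect}

Until the final proof of this section, $D$ is a clique-acyclic super-orientation of a perfect graph $G$ that is given as an augmentation of the line graph of a bipartite multigraph $R$. We call the vertices of $R$ \emph{nodes}.

\subsection{Basic Properties}

Consider an augmented flat edge $xy$. Then $x$ and $y$ are edges of $R$, and every node that they share has degree two. If $x$ and $y$ are parallel, we detach them at one end, which changes neither the line graph nor bipartiteness. So they share exactly one node, their \emph{center}. Their other two ends are distinct and lie on the same side of $R$. These ends are not centers, because the augmented edges form a matching.

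We obtain a strip structure as follows. For each non-isolated node of $R$ that is not a center, take as a hub the vertices of $G$ that arise from edges at this node. Call these hubs \emph{men} or \emph{women}, according to the side of $R$. There are two kinds of strips.
\begin{enumerate}
\item A \emph{simple strip} is a single vertex that takes part in no augmentation. It lies in one man and one woman.
\item An \emph{augmented strip} is a set $X\cup Y$ that replaces a flat edge. It meets two hubs of the same side, one in $X$ and the other in $Y$.
\end{enumerate}
Every subset of a strip has a kernel by Theorem~\ref{thm:BG}, and such a kernel has at most two vertices. So a kernel of minimum size can be found by enumeration.

\subsection{Pivoting}

Algorithm~\ref{alg:pivot} maintains a utility vector $u$ and a kernel $K_\sigma$ of $\sigma[u]$ for each strip. We always write $K=\bigcup_\sigma K_\sigma$.

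\begin{algorithm}[ht]
\caption{Pivoting on utilities}\label{alg:pivot}
\begin{algorithmic}
\State Set $u_m=\top$ for every man $m$, and $u_w=\min w$ for every woman $w$.
\State For every strip $\sigma$, let $K_\sigma$ be a smallest kernel of $\sigma[u]$.
\While{one of the two pivots below applies}
\State Perform one of them:
\State \quad \emph{Fall}, at a man $m$ with $K\cap m=\emptyset$ and $u_m\ne\min m$:
\State \qquad lower $u_m$ by one position, and let $v$ be its new value.
\State \quad \emph{Rise}, at a woman $w$ with $|K\cap w|\ge 2$:
\State \qquad let $v=u_w$, and raise $u_w$ by one position.
\State Let $\sigma$ be the strip that contains $v$.
\If{$K_\sigma$ is no longer a smallest kernel of $\sigma[u]$}
\State Replace $K_\sigma$ by a smallest kernel of $\sigma[u]$.
\EndIf
\EndWhile
\State \Return $K$
\end{algorithmic}
\end{algorithm}

A fall can only activate $v$, and a rise can only deactivate $v$. Hence no other strip is affected, and after every pivot each $K_\sigma$ is a smallest kernel of $\sigma[u]$. The next example shows why the size matters.

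\begin{example}
Let an augmented strip meet a woman $w$ in $\{x,x'\}$, with $x<_w x'$, and a woman $w'$ in $\{y\}$. Let its arcs be $x\to x'$, $x'\to x$, and $y\to x'$. Both $\{x,y\}$ and $\{x'\}$ are kernels. Suppose that we hold $\{x,y\}$, and that $w'$ raises her utility on account of $y$. If $x$ is later deactivated, the only kernel left is $\{x'\}$, and $w'$ loses $y$.
\end{example}

\begin{lemma}\label{lem:invariants}
Throughout Algorithm~\ref{alg:pivot}:
\begin{enumerate}
\item[(i)] $|K\cap m|\le 1$ for every man $m$;
\item[(ii)] $K\cap w\neq\emptyset$ for every woman $w$ with $u_w\ne\min w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially no vertex of a man is active, and (ii) is vacuous. Consider a pivot. Let $Z,Z'$ be the active sets of $\sigma$ before and after it, and let $L,L'$ be the corresponding kernels. The set $K$ refers to the state before the pivot.

\smallskip
\emph{Case 1: a fall at $m$.} Since $K\cap m=\emptyset$ and $L'$ is stable, (i) holds for $m$ afterwards. If $\sigma$ is simple, then $L=\emptyset$, so no woman loses a vertex and we are done.

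Otherwise $\sigma$ meets a second man $m'$ and no woman. We only have to check (i) for $m'$ when $L'\cap m'\neq\emptyset$. The vertex of $L'\cap m'$ differs from $v$, so it belongs to $Z$. Thus $Z\ne\emptyset$, and therefore $L\neq\emptyset$. As $L$ misses $m$, it meets $m'$. By (i), no other strip contributes a vertex to $K\cap m'$. Hence (i) is preserved.

\smallskip
\emph{Case 2: a rise at $w$.} Since $|K\cap w|\ge2$ and $|L\cap w|\le1$, some vertex of $K\cap w$ lies outside $\sigma$. So (ii) holds for $w$ afterwards. If $\sigma$ is simple, then $L'=\emptyset$ and we are done.

Otherwise $\sigma$ meets a second woman $w'$ and no man. It suffices to show that if $L$ contains a vertex $y\in w'$, then $L'$ meets $w'$. Note that $y\in Z'=Z\setminus\{v\}$. If $L=\{y\}$, then $L$ is a smallest kernel of $Z'$, and the algorithm keeps it.

So let $|L|=2$, and suppose that $L'$ misses $w'$. Since $Z'\neq\emptyset$, we have $L'=\{x\}$ for some $x\in w$. As $x$ is active after the rise, $v<_w x$, and so $v\to x$ by~\eqref{eq:order}. Thus $\{x\}$ is also a kernel of $Z$, which contradicts the minimality of $L$.
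\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lem:converge}
Algorithm~\ref{alg:pivot} stops after at most $2n$ pivots and returns a kernel of $D$.
\end{lemma}

\begin{proof}
Each pivot increases the potential
\[
\sum_{m\text{ man}}|\{v\in m: v\ge u_m\}|\;+\sum_{w\text{ woman}}|\{v\in w: v<u_w\}|
\]
by one. The potential is at most $2n$, since each vertex lies in two hubs.

At termination no rise applies. Together with Lemma~\ref{lem:invariants}(i), this gives $|K\cap h|\le1$ for every hub $h$. Now let $h$ have a vertex below $u_h$. If $h$ is a man, it meets $K$ because no fall applies. If $h$ is a woman, it meets $K$ by Lemma~\ref{lem:invariants}(ii). Lemma~\ref{lem:glue} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:perfect}]
Let $\mathcal D$ be the class of clique-acyclic super-orientations of claw-free perfect graphs. Let $\mathcal D_0$ consist of the induced subdigraphs of those members of $\mathcal D$ that have no clique cutset. Given $D\in\mathcal D_0$, test all sets of at most nine vertices. If none is a kernel, then the stability number exceeds nine by Theorem~\ref{thm:BG}. Theorem~\ref{thm:MR} then provides the representation needed by Algorithm~\ref{alg:pivot}, which finds a kernel in polynomial time by Lemma~\ref{lem:converge}. Theorem~\ref{thm:cutset} extends this to $\mathcal D$.
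\end{proof}

\section{Deciding Existence in All Claw-Free Graphs}\label{sec:general}

Let $D,F^+,F^-$ be as in Theorem~\ref{main:general}. Components can be treated separately, so we assume that $G$ is connected. A subset $K$ of a set $T\subseteq V$ is \emph{admissible in $T$} if $F^+\cap T\subseteq K$ and $K\cap F^-=\emptyset$.

\subsection{Basic Properties}

\subsubsection{Regular Strip Structures}

A strip structure is \emph{regular} if, for every strip $\sigma$, hub $h$, and vertex $x\in\sigma\cap h$, the neighbors of $x$ in $\sigma\setminus h$ form a clique. The next proposition is our only use of Theorems~\ref{thm:FOS} and~\ref{thm:PS}. It is proved in Appendix~\ref{app:regular}.

\begin{proposition}\label{prop:regular}
One can compute in polynomial time a regular strip structure of $G$ for which the following task is solvable in polynomial time. Given a strip $\sigma$, a set $Z\subseteq\sigma$, and a number in $\{0,1\}$ for each hub meeting $\sigma$, find a kernel of $Z$ that is admissible in $\sigma$ and has the given number of vertices in each of these hubs, or decide that there is none.
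\end{proposition}

Fix such a structure. For uniformity, we attach private empty hubs to the strips that meet fewer than two hubs, so that every strip \emph{has} exactly two hubs. In this section utilities take values in $h\cup\{\bot\}$. In particular, the only value at an empty hub is $\bot$.

\subsubsection{Feasible Pairs}

Fix a strip $\sigma$ with hubs $h_1,h_2$. The set $\sigma[u]$ depends only on the pair $p=(p_1,p_2)=(u_{h_1},u_{h_2})$, so we also denote it by $\sigma[p]$. For a value $x$, let $s(x)=1$ if $x\in\sigma$, and $s(x)=0$ otherwise. In particular $s(\bot)=0$. The \emph{type} of $p$ is $(s(p_1),s(p_2))$.

\begin{definition}[Feasibility]
A pair $p$ is \emph{feasible} for $\sigma$ if $\sigma[p]$ has a kernel $K$ that is admissible in $\sigma$ and satisfies $|K\cap h_i|=s(p_i)$ for $i=1,2$. We call $K$ a \emph{witness} of $p$. A utility vector is \emph{feasible} if its pair at every strip is feasible.
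\end{definition}

Thus the utility of a hub also designates the strip, if any, that must supply a kernel vertex to this hub.

\begin{lemma}\label{lem:equiv}
$D$ has a kernel that is admissible in $V$ if and only if there is a feasible utility vector. From such a vector, an admissible kernel can be computed in polynomial time.
\end{lemma}

\begin{proof}
Given a feasible $u$, take one witness per strip. Their union is admissible. It meets a hub $h$ exactly once if $u_h\neq\bot$, and not at all otherwise. By Lemma~\ref{lem:glue}, it is a kernel.

Conversely, let $K$ be an admissible kernel. Let $u_h$ be the vertex of $K\cap h$, or $\bot$ if there is none. All vertices of $K$ are active. Let $v\in\sigma[u]\setminus K$, and let $w\in K$ absorb $v$. If $w\notin\sigma$, then $v$ and $w$ lie in a common hub $h$, and $w=u_h<_h v$. This gives $w\to v$, which is impossible in an orientation. So $w\in\sigma$, and $K\cap\sigma$ is a witness for $\sigma$.
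\end{proof}

The \emph{cone} $C(p)$ is the set of pairs $q$ such that, for $i=1,2$,
\[
q_i\le p_i\ \text{ if } p_i\in\sigma,\qquad\qquad q_i\ge p_i\ \text{ if } p_i\notin\sigma .
\]
Two pairs $p,q$ are \emph{split in coordinate $i$} if $p_i\neq q_i$, the smaller of these two values lies in $\sigma$, and the larger does not.

\begin{lemma}\label{lem:cones}
Let $p$ be feasible for $\sigma$.
\begin{enumerate}
\item[(i)] Every $q\in C(p)$ of the same type as $p$ is feasible.
\item[(ii)] Every feasible $q$ of a different type is split from $p$ in some coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a witness $K$ of $p$ is a kernel of $\sigma[r]$ for every $r\in C(p)$. If $x\in K\cap h_i$, then $p_i\in\sigma$ and $x\ge p_i\ge r_i$. So $K\subseteq\sigma[r]$. If $v\in\sigma[r]\setminus\sigma[p]$, then $v\in h_i$ and $r_i\le v<p_i$ for some $i$. This forces $p_i\in\sigma$, so $K$ has a vertex $x\ge p_i$ in $h_i$, and $v\to x$. This proves the assertion, and (i) follows.

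For (ii), suppose that $p$ and $q$ are split in neither coordinate. Then in each coordinate the intervals that define $C(p)$ and $C(q)$ intersect, so there is $r\in C(p)\cap C(q)$. Let $K,K'$ be witnesses of $p,q$. Both are kernels of $\sigma[r]$. As the types differ, we may assume by symmetry that there are $i$ and $x\in K\cap h_i$ with $K'\cap h_i=\emptyset$.

We now count arcs in the symmetric difference $K\triangle K'$, as in the proof in~\cite{PIM} that the kernels of a claw-free oriented graph all have the same size. Every vertex of $K\setminus K'$ is absorbed by a vertex of $K'\setminus K$, and vice versa. Since there are no opposite arcs, $G[K\triangle K']$ has at least as many edges as vertices. Its degrees are at most two, because $G$ is claw-free. So all its degrees equal two. In particular, $x$ has two non-adjacent neighbors in $K'\subseteq\sigma\setminus h_i$. This contradicts regularity.
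\end{proof}

\subsection{Rectangles and Their Defect}

We keep $\sigma$ fixed. The \emph{defect} of a rectangle $Q=[b_1,t_1]\times[b_2,t_2]$ of pairs is
\[
\delta_\sigma(Q)=e_1+e_2,\qquad\text{where } e_i=s(b_i)-s(t_i).
\]
A \emph{side} of $Q$ is obtained by fixing one coordinate $i$ to $b_i$ or to $t_i$. Two pairs $p,q$ are \emph{opposite corners} of $Q$ if $\{p_i,q_i\}=\{b_i,t_i\}$ for $i=1,2$.

A pair $p\in Q$ is \emph{$i$-extreme} if $p_i=b_i\notin\sigma$ or $p_i=t_i\in\sigma$. In this case the $i$-th interval of $C(p)$ contains $[b_i,t_i]$, and $p$ is not split in coordinate $i$ from any pair of $Q$. Lemma~\ref{lem:cones}(ii) therefore gives:
\begin{equation}\label{eq:extreme}
\text{a feasible $1$-extreme pair and a feasible $2$-extreme pair have the same type.}
\end{equation}

\begin{lemma}\label{lem:corners}
If every side of $Q$ contains a feasible pair, then $\delta_\sigma(Q)\ge0$. If moreover $\delta_\sigma(Q)=0$, then two opposite corners of $Q$ are feasible.
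\end{lemma}

\begin{proof}
Suppose first that $e_1=-1$, that is, $b_1\notin\sigma$ and $t_1\in\sigma$. Take feasible pairs with first coordinates $b_1$ and $t_1$. Both are $1$-extreme and their types differ, so they are split in coordinate $2$. Name them $p,q$ so that $p_2\in\sigma$ and $q_2\notin\sigma$. By~\eqref{eq:extreme}, no feasible pair is $2$-extreme. Since every side contains a feasible pair, this means that $b_2\in\sigma$ and $t_2\notin\sigma$. Hence $e_2=1$ and the defect is zero. By Lemma~\ref{lem:cones}(i), the opposite corners $(p_1,b_2)$ and $(q_1,t_2)$ are feasible. The case $e_2=-1$ is symmetric.

Otherwise $e_1,e_2\ge0$, and the defect is nonnegative. Suppose that it is zero. Then $s(b_i)=s(t_i)$ for $i=1,2$, so all corners have the same type. Let $(a_i,\bar a_i)=(t_i,b_i)$ if $t_i\in\sigma$, and $(a_i,\bar a_i)=(b_i,t_i)$ otherwise. Take feasible pairs $p,q\in Q$ with $p_1=a_1$ and $q_2=a_2$. They are $1$-extreme and $2$-extreme, respectively. By~\eqref{eq:extreme}, both have the type $(s(a_1),s(a_2))$ of the corners. Since $(a_1,\bar a_2)\in C(p)$ and $(\bar a_1,a_2)\in C(q)$, these opposite corners are feasible.
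\end{proof}

\begin{lemma}\label{lem:median}
Consider three feasible pairs, and let $Q$ be the smallest rectangle that contains them. If $\delta_\sigma(Q)=0$, then their coordinatewise median $z$ is feasible.
\end{lemma}

\begin{proof}
We may assume that $z$ is none of the three pairs. Then they can be named $p,q,r$ so that $z=(p_1,q_2)$ and
\[
\{q_1,r_1\}=\{b_1,t_1\},\qquad \{p_2,r_2\}=\{b_2,t_2\}.
\]
Here $b_i<t_i$ for $i=1,2$, since $z\neq p,q$. Exactly $1-e_1$ of the pairs $q,r$ are $1$-extreme, and exactly $1-e_2$ of the pairs $p,r$ are $2$-extreme. As $e_1+e_2=0$, exactly two of the following four statements hold:
\[
q\text{ is $1$-extreme},\qquad r\text{ is $1$-extreme},\qquad p\text{ is $2$-extreme},\qquad r\text{ is $2$-extreme}.
\]
Exchanging the two coordinates, and $p$ with $q$, reduces the six possibilities to the four cases below. In each case we show that $p$ and $q$ have the same type, which is then the type of $z$. We also show that $z$ lies in the cone of a feasible pair of this type. Lemma~\ref{lem:cones}(i) then applies.

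\smallskip
\emph{Case 1: $r$ is both $1$-extreme and $2$-extreme.} Then $r$ is split from no pair of $Q$, so $p$ and $q$ have the type of $r$. Moreover $z\in Q\subseteq C(r)$.

\smallskip
\emph{Case 2: $q$ is $1$-extreme and $p$ is $2$-extreme.} The types of $p$ and $q$ agree by~\eqref{eq:extreme}, and $z\in C(q)$.

\smallskip
\emph{Case 3: $r$ is $1$-extreme and $p$ is $2$-extreme.} By~\eqref{eq:extreme}, $s(p_1)=s(r_1)$. If $r_1=b_1\notin\sigma$, then $p_1\notin\sigma$ and $p_1\le q_1$. If $r_1=t_1\in\sigma$, then $p_1\in\sigma$ and $p_1\ge q_1$. Either way, $p$ and $q$ are not split in coordinate $1$. They are not split in coordinate $2$, since $p$ is $2$-extreme. So their types agree, and $z\in C(p)$.

\smallskip
\emph{Case 4: $q$ and $r$ are both $1$-extreme.} Then $s(q_1)\ne s(r_1)$, so $q$ and $r$ must be split in coordinate $2$. If $r_2<q_2$, then $q_2\notin\sigma$ and $q_2\le p_2$. If $r_2>q_2$, then $q_2\in\sigma$ and $q_2\ge p_2$. Either way, $p$ and $q$ are not split in coordinate $2$. They are not split in coordinate $1$, since $q$ is $1$-extreme. So their types agree, and $z\in C(q)$.
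\end{proof}

\subsection{Tight Boxes}

A \emph{box} is a set of utility vectors of the form $B=\prod_h[b_h,t_h]$, with $b_h\le t_h$ for every hub $h$. Its restriction to the two hubs of a strip $\sigma$ is a rectangle $B_\sigma$.

\begin{definition}[Tight box]
A box $B$ is \emph{tight} if, for every strip $\sigma$, each side of $B_\sigma$ contains a pair that is feasible for $\sigma$.
\end{definition}

\begin{lemma}\label{lem:count}
If $B$ is tight, then $\delta_\sigma(B_\sigma)=0$ for every strip $\sigma$.
\end{lemma}

\begin{proof}
A vertex of a hub $h$ lies in exactly one strip, and $h$ is one of the two hubs of that strip. Therefore
\[
\sum_\sigma\delta_\sigma(B_\sigma)=|\{h: b_h\neq\bot\}|-|\{h: t_h\neq\bot\}|\le 0 .
\]
Every term of the sum is nonnegative by Lemma~\ref{lem:corners}.
\end{proof}

\begin{proposition}\label{prop:project}
If a feasible utility vector exists, then every tight box contains one.
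\end{proposition}

\begin{proof}
Let $u$ be feasible and let $B$ be tight. Define $u'\in B$ by letting $u'_h$ be the median of $b_h,u_h,t_h$. We show that $u'$ is feasible.

Let $B^+$ be the smallest box that contains $B$ and $u$. Each side of $B^+_\sigma$ contains the corresponding side of $B_\sigma$ or the pair of $u$ at $\sigma$. So $B^+$ is tight too.

Fix a strip $\sigma$. By Lemma~\ref{lem:count}, both $B_\sigma$ and $B^+_\sigma$ have defect zero. By Lemma~\ref{lem:corners}, $B_\sigma$ has two feasible opposite corners. The smallest rectangle that contains these corners and the pair of $u$ is $B_\sigma^+$. The median of the three pairs is the pair of $u'$, which is thus feasible by Lemma~\ref{lem:median}.
\end{proof}

\subsection{Convergence}

To \emph{shrink} a box $B$, repeat the following step. If a side of some $B_\sigma$ contains no feasible pair, remove the corresponding endpoint from the interval of its hub. Shrinking \emph{fails} if an interval becomes empty. Otherwise it ends with a tight box. It never removes a feasible vector.

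\begin{algorithm}[ht]
\caption{Fixing utilities}\label{alg:box}
\begin{algorithmic}
\State Compute the feasible pairs of every strip. Let $B$ be the box of all utility vectors.
\For{each hub $h$}
\State For each $x\in[b_h,t_h]$, shrink the box $\{u\in B: u_h=x\}$.
\If{all these attempts fail}
\State \Return ``no admissible kernel exists''
\EndIf
\State Replace $B$ by the result of any successful attempt.
\EndFor
\State \Return the kernel given by Lemma~\ref{lem:equiv} for the unique vector in $B$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main:general}]
Consider Algorithm~\ref{alg:box}. The feasible pairs are computed in polynomial time by Proposition~\ref{prop:regular}. The hubs have $O(n)$ values in total, so we shrink $O(n)$ boxes, each in $O(n)$ steps. Hence the running time is polynomial.

If the loop is completed, then $B$ is tight and consists of one vector. This vector is feasible, so the output is an admissible kernel.

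Conversely, suppose that an admissible kernel exists. By Lemma~\ref{lem:equiv}, the initial box contains a feasible vector. Every later box $B$ is tight, so it contains one by Proposition~\ref{prop:project}. If $u\in B$ is feasible, then the attempt with $x=u_h$ succeeds. So the algorithm does not report non-existence.
\end{proof}

\section{Limits of the Results}\label{sec:limits}

The following statements are easy consequences of known hardness results. Part (ii) is a version of Ronn's theorem~\cite{Ronn} on roommates with ties.

\begin{proposition}
The following problems are NP-complete.
\begin{enumerate}
\item[(i)] Deciding whether a clique-acyclic super-orientation of the line graph of a bipartite graph has a kernel that avoids a given set.
\item[(ii)] Deciding whether a clique-acyclic super-orientation of a line graph has a kernel.
\item[(iii)] Deciding whether an orientation of a triangle-free graph of maximum degree three has a kernel.
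\end{enumerate}
\end{proposition}

\begin{proof}
Membership in NP is clear. It is NP-complete to decide whether a marriage instance with ties and incomplete lists has a weakly stable matching that covers all agents~\cite{IMMM}. We reduce from this problem in (i) and (ii). In both reductions the graph of agents is triangle-free. Hence every clique of its line graph consists of edges at one agent, and the super-orientation of Section~\ref{sec:kernels} is clique-acyclic.

For (i), give every agent a new private partner, ranked last, and forbid the new edges.

For (ii), add for every agent $c_0$ four private agents $c_1,\dots,c_4$ and the edges $f_j=c_jc_{j+1}$, with indices modulo five. Agent $c_j$ strictly prefers $f_j$ to $f_{j-1}$, and $c_0$ ranks both new edges below its original ones. If $c_0$ is covered by an original edge, then $\{f_1,f_3\}$ completes the kernel on these five edges. Otherwise they form a directed cycle of length five with no absorbing vertex outside it, and no completion exists.

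For (iii), kernel existence is NP-complete in digraphs of total degree at most three~\cite{Fraenkel}. Replacing every arc by a directed path of length three preserves the answer and removes all triangles and opposite arcs.
\end{proof}

Hence, unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{main:perfect} does not extend to forbidden vertices. Under the same assumption, Theorem~\ref{main:general} extends neither to super-orientations nor to graphs with no induced $K_{1,4}$.

\section{Conclusions and Future Work}

We have shown that the Boros--Gurvich theorem can be made algorithmic on all claw-free perfect graphs, and that the tractability of the roommates problem extends to all claw-free graphs. In both cases it suffices to keep one ordinal threshold per hub, however complicated the strips are.

Two questions seem natural. First, a stable marriage of minimum weight can be found in polynomial time~\cite{GI}. We do not know whether the same holds for kernels in clique-acyclic orientations of claw-free perfect graphs. Second, both of our algorithms rely on decomposition theorems. It would be interesting to find a pivoting procedure that works directly on a claw-free digraph.

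\appendix

\section{Missing Proofs}

\subsection{Proof of Proposition~\ref{prop:regular}}\label{app:regular}

\paragraph{An initial structure.} Call a graph \emph{layered} if its vertices are partitioned into sets $L_0,L_1,\dots$, none containing a stable set of size four, so that every edge lies within one layer or between consecutive layers.

If $\alpha(G)\le3$ or $G$ has no induced net, take the single strip $V$, no hubs, and $H_V=G$. Otherwise take the structure of Theorem~\ref{thm:FOS}. In all cases every $H_\sigma$ is layered: we use a single layer, the distance layers of Theorem~\ref{thm:PS}, or the distance layers of a distance simplicial graph. (In~\cite{FOS}, the latter are taken from an extremity of the strip, which the decomposition provides.) We call these strips and hubs \emph{initial}.

\paragraph{Solving the local task.} Let $T$ be a union of initial strips that together meet at most two initial hubs, and let $Z\subseteq T$. We look for a kernel $K$ of $Z$ that is admissible in $T$. There are $O(n^2)$ possibilities for the intersections of $K$ with these hubs, and we treat each one separately.

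Once the intersections are fixed, edges contained in hubs cannot violate stability, and we know which vertices are absorbed along such edges. The conditions that remain are of three kinds:
\begin{enumerate}
\item some given vertices must belong to $K$, and some must not;
\item $K\cap\sigma$ is stable in $H_\sigma$ for each initial strip $\sigma\subseteq T$;
\item each vertex of a given set belongs to $K$ or is absorbed by $K$ along an edge of its graph $H_\sigma$.
\end{enumerate}
These conditions decompose over the initial strips. Within $H_\sigma$, the conditions at a vertex of $L_j$ involve only $L_{j-1},L_j,L_{j+1}$. So dynamic programming over the $O(n^6)$ states $(K\cap L_{j-1},K\cap L_j)$ finds a solution, or shows that there is none, in polynomial time.

It remains to build a regular structure whose strips are sets $T$ as above and whose hubs are initial hubs.

\paragraph{Making the structure regular.} If there are at most two initial hubs, take the single strip $V$ and no hubs. Otherwise, let $\Gamma$ be the simple graph on the initial hubs in which two hubs are adjacent if some initial strip meets both. Since $G$ is connected, so is $\Gamma$. As $\Gamma$ has at least three nodes, no two of its leaves are adjacent, and so no initial strip meets two leaves.

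For each leaf $\ell$ of $\Gamma$, merge all initial strips that meet $\ell$ into one strip, and discard the hub $\ell$. The merged strip contains $\ell$, and the only other initial hub that it meets is the neighbor of $\ell$ in $\Gamma$. Hence we obtain a strip structure in which every strip meets at most two initial hubs.

To check regularity, let $\sigma$ be a strip of the new structure, and let $h$ be a remaining hub that meets it. Since $h$ has degree at least two in $\Gamma$, it has a neighbor $h'$ in $\Gamma$ that does not meet $\sigma$. Take an initial strip $\tau$ that meets $h$ and $h'$, and a vertex $w\in\tau\cap h$. Then $\tau$ is disjoint from $\sigma$. So every edge from $w$ to $\sigma$ is contained in an initial hub, which can only be $h$. If some $x\in\sigma\cap h$ had two non-adjacent neighbors in $\sigma\setminus h$, then these two and $w$ would be three pairwise non-adjacent neighbors of $x$. This is impossible, since $G$ is claw-free. \qed

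\begin{thebibliography}{99}\small

\bibitem{AH} R. Aharoni and R. Holzman. Fractional kernels in digraphs. \emph{J. Combin. Theory Ser. B} 73, 1998.

\bibitem{BCS} P. Bir\'o, G. Cs\'aji, and I. Schlotter. Stable hypergraph matching in unimodular hypergraphs. arXiv:2502.08827, 2025.

\bibitem{BG} E. Boros and V. Gurvich. Perfect graphs are kernel solvable. \emph{Discrete Math.} 159, 1996.

\bibitem{CFHS} K. Chandrasekaran, Y. Faenza, C. He, and J. Sethuraman. Scarf's algorithm on arborescence hypergraphs. arXiv:2412.03397, 2024.

\bibitem{CK} K. Chandrasekaran and K. Kalathur. Polynomial-time stable matching in network hypergraphs. arXiv:2608.24728, 2026.

\bibitem{CS} V. Chv\'atal and N. Sbihi. Recognizing claw-free perfect graphs. \emph{J. Combin. Theory Ser. B} 44, 1988.

\bibitem{Csaji} G. Cs\'aji. Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976, 2026.

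\bibitem{FHS} Y. Faenza, C. He, and J. Sethuraman. Scarf's algorithm and stable marriages. arXiv:2303.00791, 2023.

\bibitem{FOS} Y. Faenza, G. Oriolo, and G. Stauffer. Solving the weighted stable set problem in claw-free graphs via decomposition. \emph{J. ACM} 61(4), 2014.

\bibitem{Feder} T. Feder. A new fixed point approach for stable networks and stable marriages. \emph{J. Comput. System Sci.} 45, 1992.

\bibitem{FIM} T. Fleiner, R. W. Irving, and D. F. Manlove. Efficient algorithms for generalized stable marriage and roommates problems. \emph{Theoret. Comput. Sci.} 381, 2007.

\bibitem{Fraenkel} A. S. Fraenkel. Planar kernel and Grundy with $d\le3$, $d_{out}\le2$, $d_{in}\le2$ are NP-complete. \emph{Discrete Appl. Math.} 3, 1981.

\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.

\bibitem{GIMPS} I. P. Gent, R. W. Irving, D. F. Manlove, P. Prosser, and B. M. Smith. A constraint programming approach to the stable marriage problem. In \emph{Proc. CP}, 2001.

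\bibitem{GI} D. Gusfield and R. W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{HK} J. W. Hatfield and F. Kojima. Substitutes and stability for matching with contracts. \emph{J. Econom. Theory} 145, 2010.

\bibitem{Irving} R. W. Irving. An efficient algorithm for the ``stable roommates'' problem. \emph{J. Algorithms} 6, 1985.

\bibitem{IMMM} K. Iwama, D. F. Manlove, S. Miyazaki, and Y. Morita. Stable marriage with incomplete lists and ties. In \emph{Proc. ICALP}, 1999.

\bibitem{Jartoux} B. Jartoux. Counting kernels in directed graphs with arbitrary orientations. arXiv:2202.04476, 2022.

\bibitem{Maffray} F. Maffray. Kernels in perfect line-graphs. \emph{J. Combin. Theory Ser. B} 55, 1992.

\bibitem{MR} F. Maffray and B. A. Reed. A description of claw-free perfect graphs. \emph{J. Combin. Theory Ser. B} 75, 1999.

\bibitem{Minty} G. J. Minty. On maximal independent sets of vertices in claw-free graphs. \emph{J. Combin. Theory Ser. B} 28, 1980.

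\bibitem{PIM} A. Pass-Lanneau, A. Igarashi, and F. Meunier. Perfect graphs with polynomially computable kernels. \emph{Discrete Appl. Math.} 272, 2020. Numbering follows arXiv:1801.02253.

\bibitem{PS} W. R. Pulleyblank and F. B. Shepherd. Formulations for the stable set polytope of a claw-free graph. In \emph{Proc. IPCO}, 1993.

\bibitem{Ronn} E. Ronn. NP-complete stable matching problems. \emph{J. Algorithms} 11, 1990.

\bibitem{Sbihi} N. Sbihi. Algorithme de recherche d'un stable de cardinalit\'e maximum dans un graphe sans \'etoile. \emph{Discrete Math.} 29, 1980.

\bibitem{Scarf} H. E. Scarf. The core of an $N$ person game. \emph{Econometrica} 35, 1967.

\bibitem{TS} C.-P. Teo and J. Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Math. Oper. Res.} 23, 1998.

\end{thebibliography}

\end{document}
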